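# AN EXACT CONSTRAINT ON THE ACTION OF A BRANE-WORLD WITH VANISHING COSMOLOGICAL CONSTANT

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the quantity which plays the role of the minimum of the scalar potential in a $4+1$ dimensional universe bounded by two three-branes. The number of scalars, their sigma model metric, the potentials and the distance between the branes are arbitrary. The quantity, $E$, is the largest minimum of an effective potential of supergravity form, as the superpotential varies between bounds set by the two brane potentials. We prove that $E$ is the infimum of the vacuum energy over all field profiles and distances. For confining potentials with a positive sum on the branes, an anti-de Sitter vacuum exists if and only if $E<0$. For $E=0$ a flat solution exists, possibly with a brane removed to infinity. Without any symmetry assumption, a positive $E$ gives the optimal lower bound on the largest expansion rate of a toroidal brane-world. For opposite brane potentials, $E$ is exactly the minimum of the potential which Ellwanger obtained in the limit of close branes.

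## 1. Introduction

In $3+1$ dimensions the classical cosmological constant problem can be stated without solving any field equation. The ground state of a theory of scalars and gravity is flat if and only if

$$\min_\varphi V(\varphi)=0 . \tag{1.1}$$

A negative minimum gives an anti-de Sitter (AdS) vacuum. A positive one forces even an inhomogeneous toroidal universe to expand or contract somewhere at a definite rate [1].

It is natural to ask what replaces (1.1) in the brane-worlds of heterotic M-theory [2] and of Randall and Sundrum [3], in particular when bulk scalars fix the size of the fifth dimension [4]. Ellwanger [5] showed that flat solutions obey an integral constraint on the energy-momentum tensor. He converted it into a condition on the action for two close branes with opposite potentials $W$ and $-W$. To first order in their distance, the function

$$U_W=V+\frac{\kappa^2}{6}W^2-\frac1{16}\,{\cal G}^{ij}W_{,i}W_{,j} \tag{1.2}$$

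has to vanish at an extremum. Here $V$ is the bulk potential and ${\cal G}_{ij}$ the sigma model metric; the effective potential of [5] is $2U_W$.

The integral constraint was later extended to families of sum rules [6]. These are necessary conditions, and they contain the unknown solution. The superpotential method [7] produces flat solutions from functions with $U_W\equiv0$, and such functions also underlie positive energy theorems [8]. An off-shell potential which includes the warp factor was defined in [9]. The four-dimensional cosmological constant of stabilized models has recently been computed perturbatively in the backreaction [10], and there are criteria for the linear stability of a given solution [11]. To our knowledge none of these works gives a necessary and sufficient condition on a general action which corresponds to (1.1).

In this paper we show that, for arbitrary brane potentials $V_1$ and $V_2$ and at arbitrary distance, the condition is

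$$E=0,\qquad\hbox{where}\qquad E\equiv\sup_{-V_2\le W\le V_1}\ \inf_\varphi\ U_W(\varphi). \tag{1.3}$$

The supremum runs over locally Lipschitz functions $W$ on field space, and the infimum ignores sets of measure zero. We call $W$ *admissible* if $-V_2\le W\le V_1$, and put $E=-\infty$ if there is no such function.

In Section 2 we derive a sum rule for each $W$, and recall the off-shell vacuum energy of [9]. In Section 3 we prove that its infimum is $E$, and compare the result with [3] and [5]. Section 4 deals with the existence of AdS and flat vacua. In Section 5 we drop all symmetries and obtain a sharp bound on the expansion rate. Section 6 contains our conclusions.

Two tools are borrowed from mathematics. The argument of Section 3 adapts the minimax formula for Mañé's critical value [12], versions of which are known for Hamilton-Jacobi equations that involve the unknown function itself [13]. Section 5 uses Gromov's $\mu$-bubbles [14].

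## 2. Constraints on the field configurations

The scalars take values in a connected Riemannian manifold $(M,{\cal G})$ of dimension at least one, and $V,V_1,V_2$ are smooth functions on $M$. Norms and gradients in field space refer to ${\cal G}$. The fifth dimension is $S^1/Z_2$, and the action, normalized as in [5], is

$$S=\int d^5x\sqrt{-g}\Big(\frac{R}{2\kappa^2}-{\cal G}_{ij}\,\partial\varphi^i\!\cdot\partial\varphi^j-V\Big)-\sum_{n=1,2}\int d^4x\sqrt{-g_n}\;V_n . \tag{2.1}$$

From now on we use units with $\kappa^2=6$, so that $U_W=V+W^2-|\nabla W|^2/16$.

We work on the interval $0\le y\le L$ between the branes and write

$$ds^2=u(y)\,\bar g_{\mu\nu}dx^\mu dx^\nu+dy^2,\qquad \bar R_{\mu\nu}=3\lambda\,\bar g_{\mu\nu},\qquad z=-\frac{u'}{2u}, \tag{2.2}$$

with $\bar g$ maximally symmetric. The field equations are [7]

$$\tfrac14u''+\big(|\varphi'|^2+V\big)u=\tfrac12\lambda , \tag{2.3a}$$

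$$z^2+V-|\varphi'|^2=\lambda/u , \tag{2.3b}$$

$$D_y\varphi'=4z\varphi'+\tfrac12\nabla V , \tag{2.3c}$$

where $D_y$ is the covariant derivative on $M$. The junction conditions read

$$z(0)=V_1,\qquad z(L)=-V_2 , \tag{2.4a}$$

$$\varphi'(0)=\tfrac14\nabla V_1,\qquad \varphi'(L)=-\tfrac14\nabla V_2 . \tag{2.4b}$$

A solution with $u>0$ and $0<L<\infty$ will be called a *vacuum*. It is AdS, flat or de Sitter according to the sign of $\lambda$.

By a *configuration* $\gamma$ we mean a length $L>0$ and a path $\varphi:[0,L]\to M$ of class $H^1$, subject to no equation. Up to a factor $-2$, the action per unit four-volume for flat $\bar g$ is

$$Q_\gamma(u)=\int_0^L\!\Big[\big(|\varphi'|^2+V\big)u^2-\tfrac14u'^2\Big]dy+\tfrac12V_1\,u(0)^2+\tfrac12V_2\,u(L)^2 . \tag{2.5}$$

The gradient term of the warp factor is negative. As explained in [9], $u$ is fixed by a constraint, which is a Schrödinger equation. Accordingly we define the vacuum energy of a configuration as

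$$\varepsilon(\gamma)=\max_{u\ne0}\ \frac{Q_\gamma(u)}{\int u^2\,dy}. \tag{2.6}$$

Adding a constant to $V$ adds the same constant to $\varepsilon$ and to $E$.

The inequality $\max u^2\le\eta\int u'^2+C_\eta\int u^2$, valid for each $\eta>0$, gives

$$Q_\gamma(u)\le-\tfrac18\int u'^2+C\int u^2 , \tag{2.7}$$

locally uniformly in $\gamma$. Hence the maximum in (2.6) is attained, and $\varepsilon$ is continuous in $L$ and in the $H^1$ topology of the paths rescaled to $[0,1]$. A maximizer $\psi$ can be taken non-negative. It satisfies

$$\tfrac14\psi''+\big(|\varphi'|^2+V\big)\psi=\varepsilon\,\psi \tag{2.8}$$

with the boundary conditions $\psi'(0)=-2V_1\psi(0)$ and $\psi'(L)=2V_2\psi(L)$. It is strictly positive, since $\psi'$ would also vanish at a zero of $\psi$.

For a vacuum, we multiply (2.3a) by $\psi$ and integrate by parts. This gives $\lambda\int\psi=2\varepsilon\int u\psi$, so that

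$$\lambda=2\,\varepsilon(\gamma)\,u(y_*)\qquad\hbox{for some }y_*\in[0,L]. \tag{2.9}$$

Thus $\varepsilon$ has the sign of the cosmological constant, and $2\varepsilon$ is the induced curvature $\lambda/u$ of one of the slices.

Both (2.3a) and (2.8) are equivalent to a Riccati equation,

$$z'=2\big(|\varphi'|^2+V+z^2-s\big), \tag{2.10}$$

with the boundary conditions (2.4a). In the first case $s=\lambda/2u$. In the second case $s=\varepsilon$ and $z=-\psi'/2\psi$.

Now let $W$ be any smooth function on $M$, evaluated along the path, and put $\omega=\exp\big(-2\int_0^y(z+W)\big)$. Completing a square in (2.10) one finds

$$\big[\omega\,(z-W)\big]'=2\omega\Big(\big|\varphi'-\tfrac14\nabla W\big|^2+U_W-s\Big). \tag{2.11}$$

With (2.4a) this integrates to the sum rule

$$\int_0^L\!\omega\Big(\big|\varphi'-\tfrac14\nabla W\big|^2+U_W-s\Big)dy+\tfrac12\,\omega\,(V_1-W)\Big|_{0}+\tfrac12\,\omega\,(V_2+W)\Big|_{L}=0 . \tag{2.12}$$

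For $W=0$ and $\lambda=0$ it reduces to $\oint u\,T_0^{\ 0}dy=0$, one of the rules of [6]. For admissible $W$, all terms other than $U_W-s$ are non-negative.

We shall also need functions $W$ which are only locally Lipschitz, with $U_W\ge e$ almost everywhere. Near any compact set, and for each $\delta>0$, there is then a smooth $W_\delta$ with

$$|W_\delta-W|\le\delta,\qquad U_{W_\delta}\ge e-\delta . \tag{2.13}$$

Indeed, the hypothesis says that $|\nabla W|\le f$ almost everywhere, where $f=4(V+W^2-e)^{1/2}$ is continuous. Mollify $W$ in finitely many charts, obtaining functions $W_j$, and glue them with a partition of unity $\chi_j$. The gradient of the result is $\sum\chi_j\nabla W_j+\sum(W_j-W)\nabla\chi_j$. As the mollification is removed, the first sum has norm at most $f+o(1)$ and the second tends to zero, both uniformly. This proves (2.13).

Applying (2.11) to $W_\delta$ and letting $\delta\to0$, we obtain for any solution of (2.10) along any path

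$$\omega\,(z-W)\Big|_{y_1}^{y_2}\ \ge\ 2\int_{y_1}^{y_2}\omega\,(e-s)\,dy,\qquad y_1<y_2 . \tag{2.14}$$

## 3. Constraint on the action

We now prove our central result. *For arbitrary $M$, $V$, $V_1$ and $V_2$ one has*

$$\inf_\gamma\ \varepsilon(\gamma)=\sup_{-V_2\le W\le V_1}\ \inf_\varphi\ U_W(\varphi)=E , \tag{3.1}$$

*and the supremum is attained whenever $E$ is finite.* Each trial configuration therefore bounds $E$ from above, each trial superpotential bounds it from below, and there is no gap between the two.

Let $W$ be admissible with $U_W\ge e$. Apply (2.14) on $[0,L]$ to $z=-\psi'/2\psi$, for which $s=\varepsilon$. By (2.4a) the left-hand side is not positive, hence $\varepsilon\ge e$. This shows $\inf\varepsilon\ge E$, and settles the case $\inf\varepsilon=-\infty$.

For the converse, let $e=\inf\varepsilon$ be finite. We have to construct an admissible $W$ with $U_W\ge e$. For each path $\gamma$ consider the initial value problem

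$$z_\gamma'=2\big(|\varphi'|^2+V+z_\gamma^2-e\big),\qquad z_\gamma(0)=V_1(\varphi(0)). \tag{3.2}$$

Call $\gamma$ *regular* if $z_\gamma$ stays finite on $[0,L]$. Paths with $L=0$ count as regular. We define

$$W(x)=\inf\big\{z_\gamma(L):\ \gamma\hbox{ regular},\ \varphi(L)=x\big\}. \tag{3.3}$$

The paths with $L=0$ show that $W\le V_1$.

For a regular path with $L>0$, compare $z_\gamma$ with $\zeta=-\psi'/2\psi$. The two functions agree at $y=0$, and

$$(z_\gamma-\zeta)'=2(z_\gamma+\zeta)(z_\gamma-\zeta)+2\big(\varepsilon(\gamma)-e\big). \tag{3.4}$$

The last term is non-negative, so $z_\gamma(L)\ge\zeta(L)=-V_2(x)$. Constant paths with $L\to0$ extend this inequality to $L=0$. Hence $-V_2\le W\le V_1$, and in particular $W$ is locally bounded.

Next take a path from $x$ to $x'$, and solve the differential equation in (3.2) along it with the initial value $W(x)$. Suppose the solution stays finite and ends with the value $\hat z$. Then

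$$W(x')\le\hat z . \tag{3.5}$$

To see this, append the path to regular paths which approach the infimum (3.3) at $x$, and use the continuous dependence of the solution on its initial value.

For nearby points we choose the geodesic of unit speed. Since $V$ and $W$ are locally bounded, (3.5) gives $W(x')\le W(x)+C\,d(x,x')$, and likewise with $x$ and $x'$ exchanged. Thus $W$ is locally Lipschitz, and so differentiable almost everywhere.

At a point of differentiability we apply (3.5) to short geodesics with an arbitrary initial velocity $v$. The result is

$$\langle\nabla W,v\rangle\le2\big(|v|^2+V+W^2-e\big). \tag{3.6}$$

For $v=\nabla W/4$ this is the inequality $U_W\ge e$, and (3.1) is proved.

Together with (2.9), eq. (3.1) constrains all vacua. A flat vacuum requires $E\le0$, and an AdS vacuum requires $E<0$. If $E>0$, every vacuum is de Sitter. In that case (2.3) gives $z'=4|\varphi'|^2+\lambda/u>0$, so $u$ is smallest on one of the branes. By (2.9) the squared Hubble rate $\lambda/u$ of this brane is at least $2E$.

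At the critical value one can say more. *If $E=0$ and $W$ attains the supremum in (3.1), then $W$ is differentiable along every flat vacuum for $0<y<L$, and there*

$$z=W,\qquad\varphi'=\tfrac14\nabla W,\qquad U_W=0 . \tag{3.7}$$

By (2.14) with $e=s=0$, the function $\omega(z-W)$ is non-decreasing. It starts non-negative and ends non-positive, so $z=W$.

Fix an interior point $y_0$. For $x$ near $\varphi(y_0)$, deform the path near $y_0$, smoothly in $x$, so that it passes through $x$. Solve (2.10) with $s=0$ along the deformed path, once forwards and once backwards from the boundary values (2.4a). The values at $y_0$ are smooth functions $z_+(x)$ and $z_-(x)$. By (2.14) they satisfy $z_-\le W\le z_+$, with equality at $\varphi(y_0)$. Therefore $W$ is differentiable at this point.

Applied to short geodesics, (2.14) again gives (3.6), with $e=0$. Since $z=W$ along the vacuum, equality holds for $v=\varphi'(y_0)$. This velocity thus maximizes $\langle\nabla W,v\rangle-2|v|^2$, and (3.7) follows.

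The first order equations of [7] consequently hold for all flat ground states, with a single superpotential defined on the whole field space. The resemblance of (1.2) to supergravity, noticed in [5], comes from optimizing (3.6) over the velocity.

Let us compare (3.1) with known cases. For constant potentials $V_n=t_n$ with $t_1+t_2\ge0$, every admissible function obeys $U_W\le V+W^2$ and lies between $-t_2$ and $t_1$. Constant functions attain the resulting bound, so

$$E=V+\max(t_1^2,t_2^2). \tag{3.8}$$

For $t_1=-t_2$, the condition $E=0$ is the tuning of [3].

In the scenario of [5] one has $V_1=-V_2=W$, and only one function is admissible. Then

$$\inf_\gamma\varepsilon(\gamma)=\inf_\varphi U_W(\varphi). \tag{3.9}$$

The infimum of the close-brane potential thus receives no corrections, although all distances and profiles compete on the left. For the universal modulus of [2] one has $U_W\equiv0$ [5], hence $E=0$.

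For opposite potentials with $U_W\ge0$, the flat vacua are *exactly* the segments of the flow $\varphi'=\nabla W/4$ which stay in the zero set of $U_W$. Necessity follows from (2.12). Conversely, $\nabla U_W$ vanishes on the zero set, and (2.3) and (2.4) are then verified directly with $z=W$.

Even for close branes, and for extrema of any type, the two conditions of [5] are incomplete. Suppose that flat vacua with opposite potentials exist with $L\to0$ and $\varphi(0)\to\varphi_0$. Then, at $\varphi_0$,

$$U_W=0,\qquad\nabla U_W=0,\qquad{\rm Hess}\,U_W\,(\nabla W,\nabla W)=0 . \tag{3.10}$$

To prove this, note that the initial data (2.4) converge, so all $y$-derivatives are uniformly bounded. The vector $p=\varphi'-\nabla W/4$ vanishes on both branes. Hence $D_yp=O(L)$ and $p=O(L^2)$. From (2.3c) one finds $D_yp(0)=\nabla U_W/2$, so $\nabla U_W=O(L)$.

By (2.3b) the function $f(y)=U_W(\varphi(y))$ also vanishes on both branes, so $f=\frac12f''(0)\,y(y-L)+O(L^3)$. The sum rule (2.12) becomes $f''(0)L^3=O(L^4)$. Since $f''(0)=\frac1{16}{\rm Hess}\,U_W(\nabla W,\nabla W)+O(L)$, we arrive at (3.10).

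## 4. Existence of the vacua

The existence of solutions requires that the fields cannot escape to infinity and that the branes do not collapse. In this section we assume:

> (C) $M$ is complete, the sets $\{V\le c\}$, $\{V_1\le c\}$ and $\{V_2\le c\}$ are compact for all $c$, and $V_1+V_2>0$.

This includes every compact $M$ with $V_1+V_2>0$. It also includes the potentials of [4], with positive bulk mass squared, whenever $V_1+V_2>0$.

Under (C) the three potentials are bounded below. A partition of unity gives a smooth admissible $W$ of compact support, so $E$ is finite. Precisely one additive constant in $V$ therefore achieves $E=0$.

We first show that *under (C) an AdS vacuum exists if and only if $E<0$.* Necessity was shown in Section 3. For sufficiency consider

$$F(\gamma)=\sup_u\Big[Q_\gamma(u)+\int_0^Lu\,dy\Big], \tag{4.1}$$

which is a form of the effective potential of [9] at $\lambda=-1$. If $\varepsilon(\gamma)\ge0$, large multiples of $\psi$ give $F=\infty$. If $\varepsilon(\gamma)<0$, then $-Q_\gamma$ is coercive on $H^1$ by (2.7), so $F$ is finite and the maximizer is unique. By (3.1) such configurations exist when $E<0$.

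Take a minimizing sequence with $F\le F_0$, and put

$$B=Q_\gamma(1)=\int_0^L\big(|\varphi'|^2+V\big)dy+\tfrac12V_1(\varphi(0))+\tfrac12V_2(\varphi(L)). \tag{4.2}$$

Constant trial functions in (4.1) give $B<0$ and $L^2\le4F_0|B|$. The lower bounds on the potentials give $|B|\le C(1+L)$. Hence $L$ is bounded.

It then follows from $B<0$ that $\int|\varphi'|^2$ and $V_1(\varphi(0))$ are bounded. The paths start in a compact set and have bounded length, so they stay in a compact set.

If $L\to0$ along a subsequence, the lengths of the paths tend to zero, and both endpoints accumulate at one point $x$. Then $B<0$ implies $V_1(x)+V_2(x)\le0$, contrary to (C). Thus $L\ge L_0>0$. This last argument uses only $B<0$, and the same $L_0$ can be chosen for all bulk potentials $V-\delta$ with $0\le\delta\le1$.

After rescaling to $[0,1]$, a subsequence of the paths converges uniformly and weakly in $H^1$, and $L$ converges. For fixed $u$ on $[0,1]$, the bracket in (4.1) is lower semicontinuous under this convergence. So is its supremum $F$, which therefore has a minimizer $\gamma$.

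Let $u$ be the corresponding maximizer in (4.1). Replacing $u$ by $|u|$ does not lower the bracket, so $u\ge0$. It solves (2.3a) with $\lambda=-1$, with the same boundary conditions as $\psi$. At a zero $y_0$ of $u$ one would have $u'(y_0)=0$, and (2.3a) would give $u=-(y-y_0)^2+o\big((y-y_0)^2\big)$, which is impossible. Hence $u>0$ and (2.4a) holds.

By coercivity, the maximizer depends differentiably on variations of $\gamma$. The first variation of $F$ may thus be computed at fixed $u$. Varying $\varphi$ gives the weak form of (2.3c) and (2.4b). Since $u$ is positive and $C^1$, the path is $C^1$, and then $u$ and $\varphi$ are smooth by iteration. Varying $L$ gives

$$\int_0^Lu^2\big(z^2+V-|\varphi'|^2-\lambda/u\big)\,dy=0 . \tag{4.3}$$

The integrand is the conserved energy of eqs. (2.3a) and (2.3c). It must therefore vanish, which is (2.3b). We have found an AdS vacuum.

Every AdS vacuum, normalized to $\lambda=-1$, has $F=\frac12\int u$ and a Planck mass $M_P^2=\frac13\int u$. The one just constructed thus has the lowest cosmological constant $\lambda/M_P^2$ of all vacua.

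We turn to the critical case. *Under (C), if $E=0$, there is a solution of (2.3) with $\lambda=0$ on an interval, a half-line or the line. It obeys (2.4) at each finite end, and $u$, $z$, $\varphi$ and $\varphi'$ are bounded.* In particular, its curvature is bounded.

Replace $V$ by $V-\delta$ with $0<\delta\le1$. Then $E=-\delta$, and there is an AdS vacuum. Rescale $(u,\lambda)$ so that $\max u=1$. Since $-\delta\le\varepsilon<0$, eq. (2.9) gives

$$-2\delta\le\lambda<0 . \tag{4.4}$$

Eq. (2.10) now implies

$$z'\ge2\big(|\varphi'|^2+V-1+z^2\big)\ge2(z^2-C), \tag{4.5}$$

with constants independent of $\delta$. Moreover $z(0)=V_1$ is bounded below, and $z(L)=-V_2$ is bounded above. A large positive value of $z$ would keep increasing up to $y=L$. A large negative value would keep decreasing backwards to $y=0$. Hence $|z|\le Z$ uniformly in $\delta$.

Because $\varepsilon<0$ implies $B<0$, we have $L\ge L_0$. Integrating (4.5) over any subinterval of length $L_0$ bounds both $\int|\varphi'|^2$ and the minimum of $V$ on that subinterval. By (C), all the paths stay in one compact set.

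Shift $y$ so that $u(0)=1$. Then $u\ge e^{-2Z|y|}$, and (2.3b) with (4.4) bounds $\varphi'$ on bounded intervals. The field equations bound all higher derivatives. As $\delta\to0$, a subsequence converges smoothly on bounded sets to a solution with $\lambda=0$, on a closed interval of length at least $L_0$. The conditions (2.4) pass to the limit at each finite end. Finally $|\varphi'|^2=z^2+V$ is bounded, which completes the proof.

A non-compact limit is a flat solution of a smaller theory, containing at most one of the branes. If these smaller theories have no flat solution with the above bounds, we obtain the equivalence

$$E=0\quad\Longleftrightarrow\quad\hbox{there is a flat vacuum and no AdS vacuum.} \tag{4.6}$$

The proviso can be checked without solving the equations in at least two cases:

- (i) $V>0$.
- (ii) $V<0$, $V_2<0$ and $\min V_1>\max\sqrt{-V}$.

Indeed, a bounded flat solution has $z'=4|\varphi'|^2$. At an infinite end $z$ therefore has a limit $z_\infty$, and $\int|\varphi'|^2$ converges. As $D_y\varphi'$ is bounded, $\varphi'\to0$ and $V\to-z_\infty^2$. This excludes infinite ends in case (i).

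In case (ii), $M$ is compact and $z^2\ge-V$ is bounded away from zero, so $z$ has a fixed sign. If $z>0$, boundedness of $u$ forces the solution to begin on brane 1. Then $z\ge\min V_1$, which is incompatible with $V\to-z_\infty^2$, so the other end is finite as well. If $z<0$, the solution must end on brane 2, where $z=-V_2>0$, a contradiction.

Some proviso is necessary. Take constant potentials on a circle, with $V=-k^2$ and $t_1=t_2=k$. Then $E=0$ by (3.8), but $z'\ge0$ forbids a flat vacuum at finite distance. The flat solution in this case is the one-brane model of [3]. For general $t_1+t_2>0$, our criterion gives AdS vacua precisely when both $|t_n|<k$, in agreement with the explicit solutions [15].

As an example with a non-trivial scalar, let $M$ be the unit circle, let $V$ be constant, and take

$$V_1=t+W,\qquad V_2=t-W,\qquad W=1+\tfrac15\sin10\varphi . \tag{4.7}$$

For $t=0$ one finds

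$$U_W=V+\tfrac{71}{116}+\tfrac{29}{100}\Big(\sin10\varphi+\tfrac{20}{29}\Big)^2 . \tag{4.8}$$

At $V=-71/116$ the effective potential vanishes at its minima, as demanded in [5]. However, these minima are isolated and $\nabla W\ne0$ there. By Section 3 no flat vacuum exists, at any distance.

For $t>0$, condition (C) holds. Each $\varepsilon(\gamma)$ is continuous and increasing in $t$, so (3.1) shows that $E$ is continuous as $t\downarrow0$. For small $t$ the critical $V$ is thus close to $-71/116$, and (ii) holds because $71/116<(4/5)^2$. A flat vacuum at finite distance exists for every sufficiently small $t>0$.

## 5. Three-branes without symmetries

So far the branes were parallel and maximally symmetric. We now show that $E$ governs general configurations as well. Assumption (C) is not needed.

Consider smooth initial data on a spacelike slice $X=T^3\times[0,1]$ which meets the two branes orthogonally, as a smooth $Z_2$-symmetric slice does. We allow additional matter with non-negative energy density, in the bulk and on the branes.

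Let $R$ be the scalar curvature of the slice and $K_{ab}$ its extrinsic curvature, and let $H=K/4$ be the local expansion rate. The Hamiltonian constraint is $R+K^2-K_{ab}K^{ab}=12\rho$, with $\rho\ge|D\varphi|^2+V$, where $D$ is the gradient on $X$. Since $K_{ab}K^{ab}\ge K^2/4$,

$$H^2\ge|D\varphi|^2+V-\tfrac1{12}R . \tag{5.1}$$

Let $k_n$ be the mean curvature of brane $n$ inside $X$, taken with the outward normal. The junction condition equates $k_n$ to three times the energy density on the brane. Hence

$$k_n\ge3V_n . \tag{5.2}$$

We shall prove that *all such data obey $\max_XH^2\ge E$, and the bound is optimal:*

$$\inf_{\rm data}\ \max_X\ H^2=\max(E,0). \tag{5.3}$$

We use two published results.

The first is the existence of $\mu$-bubbles [14]. Let $X$ be a compact oriented Riemannian manifold of dimension at most seven, with boundary $\partial_1X\sqcup\partial_2X$. Let $h$ be a smooth function with $k_1>-h$ on $\partial_1X$ and $k_2>h$ on $\partial_2X$. Consider regions $\Omega$ which contain a neighbourhood of $\partial_1X$ and avoid a neighbourhood of $\partial_2X$, and let $\Sigma$ be the interior boundary of $\Omega$. Then ${\rm Area}(\Sigma)-\int_\Omega h$ has a minimizer, whose $\Sigma$ is a smooth closed hypersurface.

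The second is that a closed oriented three-manifold with a map of non-zero degree to $T^3$ has no metric of positive scalar curvature [16].

For the lower bound we may assume that $E$ is finite. Suppose that $\max H^2=E-\eta$ with $\eta>0$. Let $W$ attain the supremum in (3.1), and choose $W_\delta$ near $\varphi(X)$ as in (2.13). Let $\chi$ be a fixed smooth function on $X$, equal to $-1$ on brane 1 and to $+1$ on brane 2. We put

$$h=-3W_\delta(\varphi)-6\delta\chi . \tag{5.4}$$

By (5.2) and the admissibility of $W$, both boundary inequalities for $h$ hold strictly. Furthermore

$$2|Dh|\le6|\nabla W_\delta||D\varphi|+O(\delta)\le12|D\varphi|^2+\tfrac34|\nabla W_\delta|^2+O(\delta). \tag{5.5}$$

Combining this with (5.1), the effective potential appears:

$$R+\tfrac43h^2-2|Dh|\ \ge\ 12\big(U_{W_\delta}-H^2\big)-O(\delta)\ \ge\ 12\eta-O(\delta). \tag{5.6}$$

We fix $\delta$ so that the right-hand side is positive.

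The minimizing hypersurface $\Sigma$ has mean curvature $h$. Let $\nu$ be its normal and $A$ its second fundamental form. The second variation gives, for every function $f$ on $\Sigma$,

$$\int_\Sigma|D_\Sigma f|^2\ge\int_\Sigma\big({\rm Ric}(\nu,\nu)+|A|^2+\partial_\nu h\big)f^2 . \tag{5.7}$$

The Gauss equation reads $2({\rm Ric}(\nu,\nu)+|A|^2)=R-R_\Sigma+|A|^2+h^2$, and $|A|^2\ge h^2/3$. Therefore, for $f\not\equiv0$,

$$\int_\Sigma\big(8|D_\Sigma f|^2+R_\Sigma f^2\big)\ \ge\ \int_\Sigma\big(R+\tfrac43h^2-2|Dh|\big)f^2>0 . \tag{5.8}$$

The conformal Laplacian of $\Sigma$ is thus positive, and each component carries a metric of positive scalar curvature. But $\Sigma$ is homologous to $T^3\times\{0\}$, so some component projects to $T^3$ with non-zero degree. This contradicts [16], and proves $\max H^2\ge E$.

It remains to show optimality. The space of configurations is connected and $\varepsilon$ is continuous. Rapidly oscillating paths make $\varepsilon$ arbitrarily large, as one sees from $u=1$ in (2.6). By (3.1), $\varepsilon$ therefore takes every value above $E$. Smooth paths which obey (2.4b) are dense in $H^1$. Among them there are thus paths with $\varepsilon>0$ arbitrarily close to $\max(E,0)$.

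For such a path take the data

$$g=dy^2+\psi(y)\,d\vec x^{\,2},\qquad K_{ab}=\sqrt\varepsilon\;g_{ab},\qquad\dot\varphi=0 , \tag{5.9}$$

without additional matter. By (2.8), $R=-3\psi''/\psi=12(|\varphi'|^2+V-\varepsilon)$, so the Hamiltonian constraint holds. The momentum constraint holds because $\varepsilon$ is constant. The branes are umbilic with $k_n=3V_n$, and the scalars obey their junction conditions. These data have $H^2=\varepsilon$ everywhere, which proves (5.3).

In particular, if $E>0$, no inhomogeneity and no bending of the branes can produce a static toroidal universe, or even a moment of time symmetry. For constant potentials with $t_1\ge|t_2|$, restoring $\kappa$ in (3.8) gives the bound $\kappa^4t_1^2/36+\kappa^2V/6$. This is the familiar right-hand side of the brane Friedmann equation [17].

## 6. Summary and Conclusions

We have shown that the number $E$ in (1.3) takes over the role of the minimum of the scalar potential in a universe with two three-branes. It is defined by the action alone, and it equals the infimum of the vacuum energy over all profiles and distances. No expansion in the distance or in the backreaction is involved. For opposite brane potentials it reduces to the infimum of the effective potential of [5], whose conditions for a flat solution must be supplemented by the last equation in (3.10).

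For confining potentials with $V_1+V_2>0$, the sign of $E$ decides the nature of the lowest vacuum. If $E<0$ an AdS vacuum exists. If $E=0$ there is none, and a flat solution exists, at finite distance unless a theory with fewer branes is itself tuned to be flat. If $E>0$, only de Sitter vacua are possible. In the last case, for arbitrary potentials and without symmetries, every slice of the kind considered in Section 5 contains a point with $H^2\ge\kappa^2E/6$, and no larger constant is possible.

These statements concern the classical two-derivative action (2.1). We have not shown that a de Sitter vacuum exists when $E>0$. Also, as with (1.1), the condition $E=0$ refers to the ground state. A theory with $E<0$ may have flat vacua above it, and these obey the sum rules (2.12).
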